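\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[top=25mm,bottom=25mm,left=20mm,right=20mm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{bm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1.}\ }

\begin{document}

\title[Ergodic averages along sequences of intermediate growth]
{Ergodic averages along sequences of intermediate growth\\
without Vinogradov's mean value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daskalakis, Mirek and Wierdl proved that the sequence
$(\lfloor\exp((\log n)^c)\rfloor)_{n\in\mathbb Z_+}$ is universally
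$L^p$-good for $p\in(1,\infty]$ and $c\in(1,8/7)$, and they established
the corresponding variational inequalities. We give a short proof of
both results, valid in the larger range $c\in(1,6/5)$.

The proof uses neither Vinogradov's mean value theorem nor Karatsuba's
exponential sum estimate. They are replaced by a differencing
inequality that follows from the pigeonhole principle and convexity.
After one application of this inequality, van der Corput's second
derivative test gives the required cancellation on the entire minor arc.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Historical background and statement of the main results}
In 1981 Bellow~\cite{Bel} asked along which sequences of integers
Birkhoff's theorem remains true. Her question is usually phrased in the
following terms.

\begin{definition}[Universally $L^p$-good sequences]
Let $p\in[1,\infty]$. An integer sequence $(a_n)_{n\in\mathbb Z_+}$ is
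\emph{universally $L^p$-good} if $\frac1N\sum_{n=1}^Nf(T^{a_n}x)$ has a
limit for almost every $x$ whenever $T$ is an invertible
measure-preserving transformation of a probability space $X$ and
$f\in L^p(X)$.
\end{definition}

Polynomial sequences have this property for all $p>1$ by Bourgain's
theorem~\cite{B3}, and many other sequences of polynomial growth are
treated in~\cite{BKQW}. Lacunary sequences do not have
it~\cite{Bellow}. Between these two rates of growth lies the sequence
$\lfloor\exp((\log n)^c)\rfloor$ with $c>1$. The associated exponential
sums were estimated by Karatsuba~\cite{Kar} and by Br\"udern and
Perelli~\cite{BP}, and the ergodic averages were first considered in
Wierdl's thesis~\cite{Wi}. Recently Daskalakis, Mirek and
Wierdl~\cite{DMW} proved the next two theorems for $c\in(1,8/7)$. The
purpose of this paper is to give a simpler proof, which also covers a
somewhat larger range of $c$.

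\begin{theorem}\label{thm:main}
For all $c\in(1,6/5)$ and $p\in(1,\infty]$, the sequence
$(\lfloor\exp((\log n)^c)\rfloor)_{n\in\mathbb Z_+}$ is universally
$L^p$-good.
\end{theorem}

As in \cite{DMW}, this follows from a bound for the $r$-variation
$V^r$, whose definition is recalled in \eqref{eq:Vr}.

\begin{theorem}\label{thm:mainq}
Let $c\in(1,6/5)$ and $h(x)\coloneqq\exp((\log x)^c)$. Let $T$ be an
invertible measure-preserving transformation of a $\sigma$-finite
measure space $X$, and put
\[
A_Nf(x)\coloneqq\frac1N\sum_{n=1}^Nf\big(T^{\lfloor h(n)\rfloor}x\big).
\]
For each $p\in(1,\infty)$ there is a constant $C=C(p,c)$ such that
\begin{equation}\label{eq:main}
\|V^r(A_Nf:N\in\mathbb Z_+)\|_{L^p(X)}\le\frac{Cr}{r-2}\|f\|_{L^p(X)}
\end{equation}
for all $r\in(2,\infty)$ and $f\in L^p(X)$. In particular, $A_Nf$
converges almost everywhere.
\end{theorem}

We add three comments.
\begin{enumerate}[label*={\arabic*.},itemsep=3pt]
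\item A sequence of finite $r$-variation converges, and
$L^\infty\subseteq L^2$ on a probability space. Thus both theorems
follow from \eqref{eq:main}.

\item Besides standard facts of analysis, such as Cauchy's estimates and
the spectral and Riesz--Thorin theorems, we quote two results. One is
van der Corput's second derivative test, Lemma~\ref{lem:vdc}. The other
is the variational form of Birkhoff's theorem: in the setting of
Theorem~\ref{thm:mainq},
\begin{equation}\label{eq:JKRW}
\|V^r(M_mf:m\in\mathbb Z_+)\|_{L^p(X)}\le\frac{C_pr}{r-2}\|f\|_{L^p(X)},
\qquad M_mf\coloneqq\frac1m\sum_{n=1}^mf\circ T^n.
\end{equation}
See \cite[Theorem~B]{JKRW}, and also \cite{MST} regarding the dependence
on $r$. Inequality \eqref{eq:JKRW} is used in the same form in
\cite[Section~6]{DMW}.

\item The proof in \cite{DMW} divides the minor arc into two ranges. In
one it quotes the estimate of \cite{Kar,BP}, and in the other it carries
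out Vinogradov's bilinear method with a delicate choice of parameters.
Both parts depend on Vinogradov's mean value theorem with constants
explicit in the degree. None of this is needed here.
\end{enumerate}

\subsection{Proof strategy for Theorem~\ref{thm:mainq}}
From now on we fix
\[
c\in(1,6/5)\qquad\text{and}\qquad\chi\in(0,6-5c).
\]
The outer structure of the argument is that of \cite{DMW}. We compare
$A_N$ with a weighted Birkhoff average, which for us is
\begin{equation}\label{eq:BN}
B_Nf(x)\coloneqq\frac1N\int_1^{N+1}f\big(T^{\lfloor h(t)\rfloor}x\big)\,dt.
\end{equation}
The variation of $B_Nf$ is controlled by \eqref{eq:JKRW}, and that of
$A_Nf-B_Nf$ by the following multiplier estimate, in which
$e(x)\coloneqq e^{2\pi ix}$.

\begin{proposition}\label{prop:mult}
For all $N\in\mathbb Z_+$ and $\xi\in[-1/2,1/2]$,
\[
\Big|\sum_{n=1}^Ne(\xi\lfloor h(n)\rfloor)
-\int_1^{N+1}e(\xi\lfloor h(t)\rfloor)\,dt\Big|
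\lesssim Ne^{-\frac14(\log N)^\chi}.
\]
\end{proposition}

Routine arguments reduce this to a minor arc bound, which is the main
difficulty.

\begin{proposition}\label{prop:exp}
For all real $N\ge2$ and $\eta$ with $N^{1/2}h(N)^{-1}\le|\eta|\le N$,
\[
\Big|\sum_{N<n\le2N}e(\eta h(n))\Big|\lesssim Ne^{-(\log N)^\chi}.
\]
\end{proposition}

The phase may behave like a polynomial of degree about
$(\log N)^{c-1}$. Removing $k$ terms of its Taylor series by Weyl
differencing requires raising the sum to a power of order $2^k$, which
destroys any saving. We use instead the difference
\begin{equation}\label{eq:G}
G(d)\coloneqq\eta\sum_{i=1}^s\big(h(a+dx_i)-h(a+dy_i)\big),
\end{equation}
where the integers $x_i,y_i$ satisfy $\sum_ix_i^j=\sum_iy_i^j$ for all
$j<k$. This removes the terms of degree less than $k$ at once, and by
convexity it costs only the power $2s$. If moreover
$\sum_ix_i^k\ne\sum_iy_i^k$, then on a suitable range of $d$ the
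function $G$ is essentially a monomial of size $N^{1/4}$, and the sum of
$e(G(d))$ is easy to estimate.

We therefore need most solutions of the first $k-1$ equations to violate
the $k$-th one. For a prescribed $k$, one would deduce this from the
mean value theorem. But we are free to choose $k$, and trivial counting
shows that \emph{some} $k\in(K,K(K+1)]$ works, for any given $K$. The
price is that $k$ may exceed the local degree of $h$, so that $h^{(k)}$
may vanish. Lemma~\ref{lem:der} shows that it is very small only on one
short interval.

Several ingredients are classical. Shifts by products $dx$, and matching
the degree to the size of the phase, come from the Vinogradov--Korobov
method \cite[Section~8.5]{IK}; see \cite{HB} for derivative tests based
on the mean value theorem. Our lower bound for the number of solutions
is the usual box argument for the Prouhet--Tarry--Escott problem
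\cite[Section~21.9]{HW}. The idea of settling for one unspecified degree
in a long range appears in Wooley's work on Tarry's problem~\cite{Wo}.
We do not know of an earlier use of it to bound an individual
exponential sum.

\subsection{Organization of the paper}
Section~\ref{sec:not} fixes notation, and Section~\ref{sec:diff} contains
the differencing inequality. Propositions~\ref{prop:exp}
and~\ref{prop:mult} are proved in Sections~\ref{sec:exp}
and~\ref{sec:circle}, and Theorem~\ref{thm:mainq} is deduced in
Section~\ref{sec:final}.

\section{Notation}\label{sec:not}

\subsection{Basic and asymptotic notation}
We write $\mathbb Z_+=\{1,2,\dots\}$ and $[H]=\mathbb Z\cap(0,H]$. The
average over a finite set $I$ is denoted by $\mathbb E_{a\in I}$, and
the distance from $y\in\mathbb R$ to $\mathbb Z$ by $\|y\|$. Constants
implied by $\lesssim$, $\gtrsim$, $\simeq$ and $O(\cdot)$ depend only on
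$c$ and $\chi$, and in Section~\ref{sec:final} also on $p$. The same
applies to the phrase ``$N$ is large'' and to the rate at which $o(1)$
tends to zero as $N\to\infty$.

\subsection{The phase function}
Let $\beta(t)\coloneqq ct^{c-1}$. For $x=e^t>1$ we have
\[
h'(x)=\beta(t)\frac{h(x)}x,\qquad
h''(x)=\beta(t)\Big(\beta(t)-1+\frac{c-1}t\Big)\frac{h(x)}{x^2}.
\]
Since $\beta(t)\ge t^{c-1}\ge1+(c-1)\log t\ge1-(c-1)/t$, the function
$h$ is increasing and convex on $[1,\infty)$. Integration by parts
therefore gives
\begin{equation}\label{eq:int}
\Big|\int_Y^{Y'}e(\eta h(t))\,dt\Big|\le\frac1{|\eta|h'(Y)}
\le\frac Y{|\eta|h(Y)},\qquad 3\le Y\le Y',\quad\eta\ne0.
\end{equation}

\subsection{Variational seminorms}
For $r\in[1,\infty)$ and complex numbers $a_N$, let
\begin{equation}\label{eq:Vr}
V^r(a_N:N\in\mathbb Z_+)\coloneqq\sup_{J}\ \sup_{N_0<\dots<N_J}
\Big(\sum_{j\in[J]}|a_{N_j}-a_{N_{j-1}}|^r\Big)^{1/r}.
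\end{equation}
This is a seminorm, and it does not increase with $r$.

\section{A differencing inequality}\label{sec:diff}
Let $K,H\in\mathbb Z_+$ and $s\coloneqq K(K+1)$. For
$\bm x,\bm y\in[H]^s$ and $j\in\mathbb Z_+$ put
\[
\lambda_j=\lambda_j(\bm x,\bm y)\coloneqq\sum_{i\in[s]}(x_i^j-y_i^j),\qquad
\Omega_j\coloneqq\{(\bm x,\bm y):\lambda_1=\dots=\lambda_j=0\},\qquad
J_j\coloneqq|\Omega_j|.
\]

\begin{lemma}[Differencing]\label{lem:diff}
There is an integer $k\in(K,s]$, depending only on $K$ and $H$, with the
following property. If $g\colon\mathbb Z\to\mathbb C$ is bounded by $1$,
$I$ is a nonempty finite interval of integers and $D\ge1$, then
\[
|\mathbb E_{a\in I}\,g(a)|\le\frac{4DH}{|I|}+
\bigg(\frac{s^2}{H^{1/2}}+\max_{(\bm x,\bm y)\in\Omega_{k-1}\setminus\Omega_k}
\Big|\mathbb E_{a\in I}\mathbb E_{D<d\le2D}
\prod_{i\in[s]}g(a+dx_i)\overline{g(a+dy_i)}\Big|\bigg)^{\frac1{2s}}.
\]
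Here $d$ runs over integers, and an empty maximum is $0$.
\end{lemma}

\begin{proof}
We first choose $k$ and then prove the inequality.

\step{Step 1: Choosing the degree}
As $\bm x$ ranges over $[H]^s$, the vector $(\sum_ix_i^j)_{j\in[K]}$
takes at most $\prod_{j\in[K]}sH^j=s^KH^{s/2}$ values. By the
Cauchy--Schwarz inequality, $J_K\ge s^{-K}H^{3s/2}$. On the other hand,
if $(\bm x,\bm y)\in\Omega_s$, then $\bm y$ is a permutation of $\bm x$
by Newton's identities, so $J_s\le s!H^s$. Choose $k\in(K,s]$ to minimize
$\rho\coloneqq J_k/J_{k-1}\le1$. Then
$\rho^s\le\rho^{s-K}\le J_s/J_K\le s^{2s}H^{-s/2}$, that is,
\begin{equation}\label{eq:ratio}
J_k\le s^2H^{-1/2}J_{k-1}.
\end{equation}

\step{Step 2: Convexity}
For $u\colon[H]\to\mathbb C$ define $\|u\|_*\ge0$ by
\[
\|u\|_*^{2s}\coloneqq\frac1{J_{k-1}}\int_{[0,1]^{k-1}}
\Big|\sum_{x\in[H]}u(x)e(\alpha_1x+\dots+\alpha_{k-1}x^{k-1})\Big|^{2s}d\bm\alpha
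=\mathbb E_{(\bm x,\bm y)\in\Omega_{k-1}}\prod_{i\in[s]}u(x_i)\overline{u(y_i)}.
\]
The two expressions agree by orthogonality. The first shows that
$\|\cdot\|_*$ is a norm. The second shows that $\|1\|_*=1$ and
$\|u\|_*\le\max|u|$.

Let $g_{a,d}(x)\coloneqq g(a+dx)$. Since $dx\le2DH$, the function
$\mathbb E_a\mathbb E_d\,g_{a,d}$ differs from the constant
$\mathbb E_a\,g(a)$ by at most $4DH/|I|$ at each point of $[H]$. The
triangle inequality and H\"older's inequality now give
\[
|\mathbb E_a\,g(a)|-\frac{4DH}{|I|}\le\|\mathbb E_a\mathbb E_d\,g_{a,d}\|_*
\le\big(\mathbb E_a\mathbb E_d\|g_{a,d}\|_*^{2s}\big)^{\frac1{2s}}.
\]
Write $\|g_{a,d}\|_*^{2s}$ as an average over $\Omega_{k-1}$ and move
$\mathbb E_a\mathbb E_d$ inside. The pairs in $\Omega_k$ contribute at
most $s^2H^{-1/2}$ by \eqref{eq:ratio}, and the others contribute at
most the maximum in the statement.
\end{proof}

\section{Exponential sum estimates: Proof of Proposition~\ref{prop:exp}}
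\label{sec:exp}
We need two lemmas. The first is \cite[Theorem~5.9]{Ti}.

\begin{lemma}[Second derivative test]\label{lem:vdc}
Let $D\ge1$, and let $G\in C^2([D,2D])$ be real-valued with
$0<\gamma\le|G''|\le\kappa\gamma$. Then
$|\sum_{D<d\le2D}e(G(d))|\lesssim\kappa D\gamma^{1/2}+\gamma^{-1/2}$,
with an absolute implied constant.
\end{lemma}

The second concerns the derivatives of $h$. Upper bounds of this kind,
and lower bounds for orders up to $c(\log N)^{c-1}$, appear in
\cite[Section~8]{BP}. We need a lower bound for higher orders as well,
but a crude one suffices.

\begin{lemma}[Derivative estimates]\label{lem:der}
Let $N$ be large and $L\coloneqq\log N$.
\begin{enumerate}[label={\normalfont(\roman*)},itemsep=3pt]
\item For $a\in[N,2N]$, the Taylor series of $h$ at $a$ represents $h$
on $[a,a+N/2]$, and
\[
|h^{(j)}(a)|/j!\le e^{3L^{c-1}}(2/N)^jh(N)\qquad\text{for all }j\ge0.
\]
\item Let $k\in[L^{2/5}]$ and $\varepsilon>0$. For all $a\in[N,2N]$
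outside an interval of length at most $4\varepsilon N$,
\[
|h^{(k)}(a)|\ge\varepsilon L^{-1}(12N)^{-k}h(N).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $h$ is holomorphic for $\operatorname{Re}z>1$. On the
disc $|z-a|\le N/2$ we have $|\log z|\le L+2$, and so
$|h(z)|\le\exp((L+2)^c)\le e^{3L^{c-1}}h(N)$. Now apply Cauchy's
estimates.

(ii) Write $a=e^t$, where $t\in[L,L+\log2]$, and $\partial=d/dt$. Let
$m$ be an element of $\{0,\dots,k-1\}$ nearest to $\beta(L)$, and let
$Q(z)\coloneqq\prod_{0\le i<k,\,i\ne m}(z-i)$. We shall show that
$v(t)\coloneqq a^{k-m}h^{(k)}(a)$ has a large derivative. The identity
$a^k(d/da)^k=\partial(\partial-1)\cdots(\partial-k+1)$ gives
$v(t)=e^{-mt}Q(\partial)(\partial-m)e^{t^c}$. Hence
\[
v'(t)=e^{-mt}Q(\partial)U(t),\qquad\text{where}\quad
U(t)\coloneqq(\partial-m)^2e^{t^c}=\big((\beta(t)-m)^2+\beta'(t)\big)e^{t^c}>0.
\]

Fix $t$, and put $b\coloneqq\beta(t)$ and $R\coloneqq L^{1-c/2}$. Note
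that $k=o(R)$, because $c<6/5$. Since $b=\beta(L)+o(1)$, all roots of
$Q$ are at distance at least $1/3$ from $b$. Thus
\[
|Q(b)|\ge3^{-k}\qquad\text{and}\qquad|Q^{(l)}(b)|\le(3k)^l|Q(b)|
\quad\text{for }l\ge0.
\]
For complex $|z|\le R$ we have $|\beta'(t+z)|\simeq R^{-2}\simeq\beta'(t)$.
Integrating, we get $\beta(t+z)=b+O(R^{-1})$ and
$(t+z)^c=t^c+bz+O(1)$. It follows that the holomorphic function
$W(z)\coloneqq e^{-bz}U(t+z)/U(t)$ is $O(1)$ on this disc, so
$|W^{(l)}(0)|\lesssim l!R^{-l}$. As $W(0)=1$, Leibniz's rule yields
\[
Q(\partial)U(t)=U(t)\sum_{l\ge0}\frac{Q^{(l)}(b)W^{(l)}(0)}{l!}
=U(t)Q(b)\big(1+O(k/R)\big).
\]

Since $U(t)\ge\beta'(t)h(N)\ge2L^{-1}h(N)$ and
$e^{-mt}\ge2^{-k}N^{-m}$, we conclude that
$|v'|\ge\gamma\coloneqq6^{-k}L^{-1}N^{-m}h(N)$ throughout
$[L,L+\log2]$. Therefore $|v(t)|\ge\varepsilon\gamma$ outside an
interval of length at most $2\varepsilon$, which corresponds to an
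interval of $a$ of length at most $4\varepsilon N$. For all other $a$,
we have $|h^{(k)}(a)|=a^{m-k}|v(t)|\ge2^{-k}N^{m-k}\varepsilon\gamma$,
as claimed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
We may assume that $N$ is large. Put $L\coloneqq\log N$ and
$F\coloneqq|\eta|h(N)$, so that $L/2\le\log F\le2L^c$.

\step{Step 1: Choice of parameters}
Let
\[
K\coloneqq\Big\lceil\frac{2\log F}L\Big\rceil,\qquad
s\coloneqq K(K+1),\qquad H\coloneqq\big\lceil e^{4sL^\chi}\big\rceil.
\]
Take $k\in(K,s]$ from Lemma~\ref{lem:diff}, and define $D>0$ by
$F(D/N)^k=N^{1/4}$. We have $K\le4L^{-1}\log F\le8L^{c-1}$, so
$s\lesssim L^{2c-2}$ and $2\le k\le L^{2/5}$. Since
$\log(N/D)=(\log F-L/4)/k$, we also have
\[
L^{2-c}\lesssim\frac L{16K}\le\frac{\log F}{4K^2}\le\log\frac ND
\le\frac{\log F}K\le\frac L2.
\]
In particular, $D\ge N^{1/2}$. All losses will be measured by
$Z\coloneqq\exp(L^{4c-4+\chi})$: each of $H^s$, $s!$, $12^s$, $L$ and
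$e^{3L^{c-1}}$ is at most $Z^{O(1)}$. Our assumption on $\chi$ says
exactly that $4c-4+\chi<2-c$. Consequently,
\begin{equation}\label{eq:Z}
Z=N^{o(1)},\qquad\text{and}\qquad Z^CD/N=o(1)\quad\text{for every fixed }C.
\end{equation}

\step{Step 2: The differenced phase}
Fix $(\bm x,\bm y)\in\Omega_{k-1}\setminus\Omega_k$. Let $a$ belong to
$I\coloneqq\mathbb Z\cap(N,2N]$ but not to the exceptional interval of
Lemma~\ref{lem:der}(ii) with $\varepsilon=1/H$. For real $u\in[D,2D]$
we have $uH<N/2$ by \eqref{eq:Z}, so the function \eqref{eq:G} has the
expansion
\[
G(u)=\sum_{j\ge k}b_j(u/D)^j,\qquad
b_j\coloneqq\eta\frac{h^{(j)}(a)}{j!}\lambda_jD^j.
\]
Here $|\lambda_k|\ge1$ and $|\lambda_j|\le sH^j$. By
Lemma~\ref{lem:der} and the definition of $D$, there is a constant $C$
such that, for all $l\ge0$,
\[
|b_k|\ge\frac{N^{1/4}}{12^kk!\,LH}\ge Z^{-C}N^{1/4},\qquad
|b_{k+l}|\le se^{3L^{c-1}}F\Big(\frac{2HD}N\Big)^{k+l}
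\le Z^CN^{1/4}\Big(\frac{2HD}N\Big)^l.
\]
Differentiating term by term, we obtain
\[
G''(u)=\frac{k(k-1)b_k}{D^2}\Big(\frac uD\Big)^{k-2}
\bigg(1+O\Big(Z^{2C}\sum_{l\ge1}(l+1)^2\Big(\frac{4HD}N\Big)^l\Big)\bigg).
\]
By \eqref{eq:Z} the last factor is $1+o(1)$, and hence
$|G''(u)|=N^{1/4+o(1)}D^{-2}$ uniformly on $[D,2D]$.
Lemma~\ref{lem:vdc} now gives
\begin{equation}\label{eq:dsum}
|\mathbb E_{D<d\le2D}\,e(G(d))|\le N^{o(1)}\big(N^{1/8}D^{-1}+N^{-1/8}\big)\le H^{-1},
\end{equation}
because $D\ge N^{1/2}$ and $H=N^{o(1)}$.

\step{Step 3: Applying the differencing inequality}
Apply Lemma~\ref{lem:diff} with $g(n)=e(\eta h(n))$ for $n\ge1$ and
$g(n)=0$ otherwise. The product appearing there is $e(G(d))$. The
exceptional $a$ form a proportion $O(1/H)$ of $I$, so by
\eqref{eq:dsum} the maximum in the lemma is $O(1/H)$. Since
$s^{1/s}\le2$, we conclude that
\[
|\mathbb E_{a\in I}\,e(\eta h(a))|\lesssim\frac{DH}N+\big(s^2H^{-1/2}\big)^{\frac1{2s}}
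\lesssim Z^{-1}+H^{-\frac1{4s}}\lesssim e^{-L^\chi}.\qedhere
\]
\end{proof}

\section{One-frequency circle method: Proof of Proposition~\ref{prop:mult}}
\label{sec:circle}
We may assume that $N$ is large. Put
$\delta\coloneqq\exp(-\frac14(\log N)^\chi)$, so that
$N^{-1/4}\le\delta\le1/4$. For a bounded Borel function $\psi$ on
$\mathbb R$, write
\[
\mathcal S(\psi)\coloneqq\frac1N\sum_{n\in[N]}\psi(h(n)),\qquad
\mathcal I(\psi)\coloneqq\frac1N\int_1^{N+1}\psi(h(t))\,dt.
\]
We must show that $|\mathcal S(g)-\mathcal I(g)|\lesssim\delta$ for
$g(y)\coloneqq e(\xi\lfloor y\rfloor)$.

\subsection{Major and minor arc estimates}
We first show that the characters $e_\eta(y)\coloneqq e(\eta y)$ satisfy
\begin{equation}\label{eq:char}
|\mathcal S(e_\eta)-\mathcal I(e_\eta)|\lesssim\delta^2
\qquad\text{for }|\eta|\le N^{1/2}.
\end{equation}
The intervals $(Y,2Y]$ with $Y=2^{-j}N\ge N^{1/2}$ and $j\in\mathbb Z_+$
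cover $[1,N+1]$ apart from two intervals of length $O(N^{1/2})$. It
therefore suffices to prove, for each such $Y$, that
\[
\Big|\sum_{Y<n\le2Y}e(\eta h(n))-\int_Y^{2Y}e(\eta h(t))\,dt\Big|\lesssim\delta^2Y.
\]
On the major arc $|\eta|h(Y)\le Y^{1/2}$, the left side is at most
$O(1)$ plus the total variation of the integrand. It is thus
$O(1+|\eta|h(2Y))$, which is at most $Y^{1/2+o(1)}$ by
Lemma~\ref{lem:der}(i) with $j=0$. On the minor arc
$|\eta|h(Y)>Y^{1/2}$, the integral is at most $Y^{1/2}$ in modulus by
\eqref{eq:int}. Since $|\eta|\le Y$, the sum is
$O(Ye^{-(\log Y)^\chi})$ by Proposition~\ref{prop:exp}. All these bounds
are $O(\delta^2Y)$, because $\log Y\ge\frac12\log N$ and $\chi<1$. This
proves \eqref{eq:char}.

\subsection{Removing the floor function}
Suppose that
\begin{equation}\label{eq:class}
\psi=\sum_{m\in\mathbb Z}c_me_{\theta+m},\qquad\text{where}\quad
|\theta|\le\tfrac12\quad\text{and}\quad|c_m|\lesssim\frac1{\delta(1+m^2)}.
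\end{equation}
Using \eqref{eq:char} for $|m|\le N^{1/2}-1$ and the trivial bound for
the other $m$, we get
\begin{equation}\label{eq:smooth}
|\mathcal S(\psi)-\mathcal I(\psi)|\lesssim\delta^{-1}(\delta^2+N^{-1/2})\lesssim\delta.
\end{equation}
We apply this to the continuous functions
\[
\tilde g(y)\coloneqq\frac1\delta\int_0^\delta g(y+u)\,du,\qquad
\Lambda(y)\coloneqq\max\{0,2-\|y\|/\delta\}.
\]
The function $e_{-\xi}\tilde g$ has period $1$, and its $m$-th Fourier
coefficient is
\[
\frac1\delta\int_0^\delta e((\xi+m)u)\,du\cdot\int_0^1e(-(\xi+m)y)\,dy.
\]
The Fourier coefficients of $\Lambda$ are $4\delta$ for $m=0$ and
$\sin^2(2\pi m\delta)/(\pi^2m^2\delta)$ for $m\ne0$. Hence $\tilde g$
and $\Lambda$ have the form \eqref{eq:class}, with $\theta=\xi$ and
$\theta=0$ respectively. Moreover, $|\mathcal I(e_m)|\lesssim1/N$ for
integers $m\ne0$ by \eqref{eq:int} with $Y=3$. Thus
$\mathcal I(\Lambda)\lesssim\delta+(\delta N)^{-1}\lesssim\delta$, and
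then $\mathcal S(\Lambda)\lesssim\delta$ by \eqref{eq:smooth}.

Finally, $g(y)=\tilde g(y)$ unless $\|y\|\le\delta$, so
$|g-\tilde g|\le2\Lambda$. Therefore
\[
|\mathcal S(g)-\mathcal I(g)|\le|\mathcal S(\tilde g)-\mathcal I(\tilde g)|
+2\mathcal S(\Lambda)+2\mathcal I(\Lambda)\lesssim\delta,
\]
and Proposition~\ref{prop:mult} follows.\qed

\section{Proof of Theorem~\ref{thm:mainq}}\label{sec:final}
The remaining arguments are standard, and we include them for
completeness. Step~1 is a form of the splitting into long and short
variations \cite{JSW} along a sublacunary sequence, as in
\cite{MSZ,DMW}. Step~2 is an instance of the comparison principle
\cite[Lemma~2]{MTZ}, which plays the same role in \cite{DMW}.

\begin{proof}[Proof of inequality \eqref{eq:main}]
Fix $p\in(1,\infty)$, $r\in(2,\infty)$ and $f\in L^p(X)$. Let
$\Delta_N\coloneqq A_N-B_N$, with $B_N$ as in \eqref{eq:BN}.

\step{Step 1: Passing to weighted averages}
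The operator $\Delta_N$ is a polynomial in the unitary operator
$f\mapsto f\circ T$ on $L^2(X)$. By the spectral theorem and
Proposition~\ref{prop:mult}, its norm on $L^2(X)$ is
$O(e^{-\frac14(\log N)^\chi})$. Its norms on $L^1(X)$ and $L^\infty(X)$
are at most $2$. Hence, for some $\kappa=\kappa(p)>0$,
\begin{equation}\label{eq:Delta}
\|\Delta_Nf\|_p\lesssim e^{-\kappa(\log N)^\chi}\|f\|_p,\qquad
\|\Delta_{N+1}f-\Delta_Nf\|_p\le\frac4{N+1}\|f\|_p.
\end{equation}
The first bound follows by interpolation, and the second directly from
the definitions.

Let $q\coloneqq\min\{p,2\}$, and choose $\tau>0$ with $(1-\tau)q>1$.
Partition $\mathbb Z_+$ into the blocks
$I_j\coloneqq\{N:j^\tau\le\log N<(j+1)^\tau\}$, $j\ge0$, and discard the
empty ones. Put
\[
\Theta_j\coloneqq|\Delta_{\min I_j}f|
+\sum_{N:\ N,N+1\in I_j}|\Delta_{N+1}f-\Delta_Nf|.
\]
By \eqref{eq:Delta},
\[
\|\Theta_j\|_p\lesssim\big(e^{-\kappa j^{\tau\chi}}+(j+1)^\tau-j^\tau\big)\|f\|_p
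\lesssim(j+1)^{\tau-1}\|f\|_p.
\]
Consider the increments of $\Delta_Nf$ along an increasing sequence of
indices. The moduli of those within $I_j$ add up to at most $\Theta_j$.
An increment from $I_i$ to another block $I_j$ has modulus at most
$\Theta_i+\Theta_j$, and each block is entered and left at most once.
Thus $V^q(\Delta_Nf:N\in\mathbb Z_+)\le3(\sum_j\Theta_j^q)^{1/q}$. Since
$q\le r$ and $q\le p$, Minkowski's inequality gives
\begin{equation}\label{eq:step1}
\|V^r(\Delta_Nf:N\in\mathbb Z_+)\|_p
\le3\Big(\sum_j\|\Theta_j\|_p^q\Big)^{1/q}\lesssim\|f\|_p,
\end{equation}
uniformly in $r$.

\step{Step 2: Passing to Birkhoff averages}
For $m\in\mathbb Z_+$, let $w_N(m)$ be the length of
$\{t\in[1,N+1]:\lfloor h(t)\rfloor=m\}$. This is the increment over
$[m,m+1]$ of the concave function $\min\{h^{-1},N+1\}$, where $h^{-1}$
is the inverse function of $h$. So $w_N(m)$ is nonincreasing in $m$, and
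summation by parts expresses $B_N$ as a finite convex combination
\[
B_N=\sum_{m\ge1}\pi_N(m)M_m,\qquad
\pi_N(m)\coloneqq\frac mN\big(w_N(m)-w_N(m+1)\big)\ge0.
\]
For each fixed $m$, the partial sum
\[
\Pi_N(m)\coloneqq\sum_{l\in[m]}\pi_N(l)
=\frac1N\Big(\sum_{l\in[m]}w_N(l)-m\,w_N(m+1)\Big)\in[0,1]
\]
is nonincreasing in $N$. Indeed, it equals $1$ as long as
$h(N+1)\le m+1$. For larger $N$, the sum in parentheses no longer
depends on $N$, while $w_N(m+1)$ is nondecreasing in $N$.

It follows that $m_N(u)\coloneqq\min\{m:\Pi_N(m)\ge u\}$ is
nondecreasing in $N$ for each $u\in(0,1)$. Since
$B_Nf=\int_0^1M_{m_N(u)}f\,du$, Minkowski's inequality yields the
pointwise bound
\[
V^r(B_Nf:N\in\mathbb Z_+)\le V^r(M_mf:m\in\mathbb Z_+).
\]
Together with \eqref{eq:JKRW} and \eqref{eq:step1}, this proves
\eqref{eq:main}, and with it Theorems~\ref{thm:mainq}
and~\ref{thm:main}.
\end{proof}

\end{document}
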